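\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title{The matrix-tree theorem for superport networks\\ and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a superport network, the boundary vertices are divided into groups with zero total current through each group. The determinant of the response matrix, and by recent work every minor, is a ratio of signed sums over spanning forests. We identify the sign of a forest with the sign of an explicit permutation, and we prove the converse theorem: a nonconstant ratio of forest sums is determined by the response if and only if both sums are linear combinations of those for the minors. We then show that the forest formulae characterize the limits of responses exactly when $p=1$ or $m-p\le 3$, where $m$ is the number of boundary vertices and $p$ is the number of groups. In general, recognizing a response is NP-hard, and so is the classical realization problem for resistive $n$-ports.
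\end{abstract}

\section{Introduction}

Kirchhoff's matrix-tree theorem turns electrical measurements into counting: the currents in a network are ratios of weighted sums over spanning forests. Chaiken \cite{Ch} extended it to all minors of the Kirchhoff matrix, and Kenyon and Wilson \cite{KW09} to all minors of the response matrix.

In practice, terminals are grouped into ports, and the current entering a port has to leave through the same port. Pylyavskyy, Shirokovskikh, and Skopenkov \cite{PSS} allowed groups of any size and called them \emph{superports}. Their main theorem is a forest formula for the determinant of the response matrix (Theorem~\ref{th-PSS} below). They asked for a formula for all minors, naming the signs as the obstacle, and for a description of the possible responses \cite[Problems~8.1 and~8.2]{PSS}. The first question was answered in 2026 by Newton \cite{N}, with each sign given as a product of two incidence determinants. Formulae with determinantal coefficients are also known for networks on surfaces \cite{LLY} and for cohomological networks \cite{PSS26}; the latter work contains superport networks as a limiting case.

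These results lead from a given function of the response to forests. We go in the opposite direction and ask two questions. Which forest sums can be recovered from the response? Do the forest formulae characterize the responses?

As a first step, we evaluate Newton's coefficient as the sign of a single permutation of the boundary vertices (Theorem~\ref{th-minors}). Our main result is that the resulting list of formulae is complete: \emph{every nonconstant ratio of forest sums determined by the response is a ratio of linear combinations of minors} (Theorem~\ref{th-converse}). Nothing new arises from coefficients depending on individual edges, and sums over $d$-tuples of subgraphs give only products of $d$ minors (Theorem~\ref{th-degree}). For ordinary networks, this shows that the invariants found by Kenyon and Wilson \cite{KW06} are the only ones (Corollary~\ref{cor-KW}).

The second question belongs to the resistive $n$-port problem, which dates from the 1950s; see \cite{W}. Cederbaum \cite{C58} proved that the response of an $n$-port is \emph{paramount}: each principal minor dominates all the minors in the same rows. This condition is sufficient for three ports by a theorem of Tellegen \cite{ET,NRT}, but not for four \cite{C61,W}. The forest formulae yield \emph{all} valid inequalities linear in the minors, and we find all the sizes of superports for which these suffice (Theorem~\ref{th-range}). We also prove that the recognition of responses is NP-hard, both for two superports and for classical $n$-ports (Theorem~\ref{th-hard}).

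The proofs rest on one observation: a change of one conductance moves the response along a line of rank one, and the linear combinations of minors are exactly the polynomials that are affine on all such lines. The latter fact is known in the calculus of variations \cite{BCO}, from which we also borrow the idea of rank-one convexity.

Section~\ref{sec-prelim} contains the definitions, and Section~\ref{sec-quick} shows the results for two ports. The sign rule is proved in Section~\ref{sec-signs} and the converse theorem in Section~\ref{sec-converse}. Sections~\ref{sec-ineq} and~\ref{sec-hard} deal with the second question, and Section~\ref{sec-open} lists what remains open.

\section{Preliminaries: superport networks}\label{sec-prelim}

We recall the setup of \cite{PSS}, in variational form.

\begin{definition}
A \emph{superport network} is a finite connected graph with a \emph{conductance} $c_e>0$ on each edge $e$ and with disjoint sets of vertices $A_1,\dots,A_p$, the \emph{superports}. Their union $M$ is the \emph{boundary}, and the other vertices are \emph{interior}. Put $m:=|M|$ and $q:=m-p$. We assume that all $|A_k|\ge2$, since a one-vertex superport behaves as an interior vertex.

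The \emph{energy} of a function $U$ on the vertices is $E(U):=\sum_{xy}c_{xy}(U_x-U_y)^2$, where the sum is over the edges. The \emph{response} is the symmetric $M\times M$ matrix $L$ such that
\begin{equation}\label{eq-L}
u^TLu=\min\{E(U): U-u\text{ is constant on each superport}\},\qquad u\in\mathbb R^M.
\end{equation}
\end{definition}

The minimizer is unique up to an additive constant. The conditions of minimality are Kirchhoff's law at the interior vertices and the vanishing of the total current in each superport. Thus $L$ is the extended response matrix of \cite[\S5]{PSS}.

Let $\cV\subset\mathbb R^M$ consist of the vectors with zero sum over each superport, and let $\cS$ be the space of symmetric matrices with rows in $\cV$. Then $L\in\cS$. For sequences $I,J$, each of $k$ distinct boundary vertices, $L_I^J$ is the submatrix with rows $I$ and columns $J$, in the given order. The empty minor equals $1$ and counts as a minor. Remove one vertex (the \emph{root}) from each superport, and let $N$ be the rest of $M$. The map $L\mapsto L_N^N$ identifies $\cS$ with the space of symmetric $q\times q$ matrices, and the minors of $L$ are linear combinations of those of $L_N^N$.

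Let $C$ be the response of the same graph with the single superport $M$. It has zero row sums and nonpositive off-diagonal entries, so it is also the response of the graph on $M$ with conductances $-C_{ij}$. Clearly,
\begin{equation}\label{eq-C}
u^TLu=\min\{\tilde u^TC\tilde u:\tilde u-u\text{ is constant on each superport}\}.
\end{equation}

\begin{definition}
The \emph{weight} $w(F)$ of a forest is the product of its conductances. For a partition $\pi$ of $M$, let $w(\pi)$ be the total weight of the spanning forests whose components all meet $M$ and divide it as $\pi$ does. A \emph{forest sum} is an expression $w(a):=\sum_\pi a(\pi)w(\pi)$, where $a$ is a real function on partitions.

Let $\Gamma(\pi)$ be the bipartite multigraph whose nodes are the superports and the blocks of $\pi$, and whose edge set is $M$: the edge $i\in M$ joins the superport and the block containing $i$. We call $\pi$ \emph{valid relative to} $I$ if deleting the edges $I$ from $\Gamma(\pi)$, while keeping all nodes, leaves a tree. For empty $I$ we say just \emph{valid}. Put $Z:=\sum_{\pi\text{ valid}}w(\pi)$.
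\end{definition}

Thus $Z$ is the total weight of the forests that become spanning trees when each superport is glued into a point.

\begin{theorem}[{\cite[Theorem~7.1]{PSS}}]\label{th-PSS}
We have $\det L_N^N=\sum_Tw(T)/Z$, where the sum is over all spanning trees $T$.
\end{theorem}

\section{Quick start: two ports}\label{sec-quick}

Let $A_1=\{1,2\}$ and $A_2=\{3,4\}$. There are $15$ partitions of $M$. The formulae of \cite{PSS} involve five forest sums:
\begin{align*}
Z&=w(13|2|4)+w(14|2|3)+w(23|1|4)+w(24|1|3),\\
ZL_{11}&=w(123|4)+w(124|3)+w(13|24)+w(14|23),\\
ZL_{33}&=w(134|2)+w(234|1)+w(13|24)+w(14|23),\\
ZL_{13}&=w(14|23)-w(13|24),\\
Z\det L_N^N&=w(1234).
\end{align*}
Theorem~\ref{th-converse} says that a nonconstant ratio of forest sums can be found from $L$ only when both sums are linear combinations of these five. For instance, $w(13|24)/Z$ cannot.

The formulae also give $|L_{13}|\le\min(L_{11},L_{33})$, and these inequalities characterize the limits of two-port responses. Theorem~\ref{th-range} tells how far such a characterization extends.

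\section{The signs of the forests}\label{sec-signs}

\begin{definition}
Let $\pi$ be valid relative to $I=(i_1,\dots,i_k)$. For each node $v\ne A_p$ of the tree $\Gamma(\pi)-I$, let $e_I(v)\in M$ be the first edge of the path from $v$ to $A_p$. If $\pi$ is also valid relative to $J=(j_1,\dots,j_k)$, define a permutation $\sigma$ of $M$ by
\[
\sigma(i_t):=j_t\quad(1\le t\le k),\qquad \sigma(e_I(v)):=e_J(v)\quad(v\ne A_p),
\]
and put $\sgn(\pi,I,J):=\sgn\sigma$. If $\pi$ is not valid relative to $I$ or to $J$, put $\sgn(\pi,I,J):=0$.
\end{definition}

\begin{theorem}[All-minors theorem with permutation signs]\label{th-minors}
For any superport network and any $I,J$ of equal length,
\begin{equation}\label{eq-minors}
\det L_I^J=\frac1Z\sum_\pi\sgn(\pi,I,J)\,w(\pi).
\end{equation}
\end{theorem}

For $I,J\subset N$ and with determinants in place of $\sgn\sigma$, this is Newton's theorem \cite{N}. Directing a tree towards one node to read off a sign is a standard device; cf.~\cite{Ch}.

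\begin{example}
For $I=J=N$, only the one-block partition contributes, and we get Theorem~\ref{th-PSS}. In Section~\ref{sec-quick}, take $I=(1)$ and $J=(3)$. Then $\sigma$ is the transposition $(1\,3)$ for $\pi=13|24$ and the cycle $(1\,3\,2)$ for $\pi=14|23$, which explains the signs in $ZL_{13}$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th-minors}]
Let the graph have $n$ vertices and oriented incidence matrix $D$, with rows indexed by the edges. The matrix of the form $E$ is $K=D^T\diag(c)D$. Let $X_I$ be the matrix with $n$ rows whose columns are the indicator vectors of $i_1,\dots,i_k$, of $A_1,\dots,A_{p-1}$, and of the individual interior vertices. It has $s:=k+p-1+n-m$ columns. In~\eqref{eq-L} we may assume that $U=u$ on $A_p$, so $L$ is a Schur complement, and
\[
\det L_I^J=\det(X_I^TKX_J)/\det(X_\emptyset^TKX_\emptyset).
\]
By the Cauchy--Binet formula,
\[
\det(X_I^TKX_J)=\sum_{|F|=s}w(F)\det(D_FX_I)\det(D_FX_J),
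\]
where $D_F$ consists of the rows of $D$ in the edge set $F$. Only forests contribute, as a cycle makes these rows dependent.

Fix a spanning forest $F$ with $s$ edges, and let the columns of $B_F$ be the indicator vectors of its components. For all $n\times s$ matrices $X$ we have $\det(D_FX)=\pm\det(X\,|\,B_F)$, with the sign depending only on $F$. Indeed, both sides are alternating forms of top degree on $\mathbb R^n/\ker D_F$, and both equal $\pm1$ on the unit vectors of all vertices but one from each component.

Expand $\det(X_I\,|\,B_F)$ along the columns of the interior vertices. The result is zero if some component misses $M$. Otherwise $F$ induces a partition $\pi$, and up to a sign independent of $I$ we get the determinant of an $m\times m$ matrix. Its columns are the unit vectors of $i_1,\dots,i_k$ and the unsigned incidence vectors of the nodes $v\ne A_p$ of $\Gamma(\pi)$.

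The graph $\Gamma(\pi)-I$ has one edge fewer than nodes. If it is not a tree, it has a component avoiding $A_p$. The sum of the superport columns of this component minus the sum of its block columns is supported on $I$, so the determinant vanishes. If it is a tree, then $v\mapsto e_I(v)$ is the only bijection from the nodes $v\ne A_p$ to the edges that takes each node to an incident edge. So the determinant has a single nonzero term. The product of these terms for $I$ and $J$ is $\sgn\sigma$. The case $k=0$ gives the denominator $Z$.
\end{proof}

\section{The converse theorem}\label{sec-converse}

Fix the superports. A quantity is \emph{determined by the response} if it takes equal values on any two networks with equal responses, whenever it is defined for both. A function on partitions is \emph{determinantal} if it is a linear combination of the functions $\sgn(\,\cdot\,,I,J)$, with $I$ and $J$ of any length $k\ge0$.

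\begin{theorem}[Converse matrix-tree theorem]\label{th-converse}
Let $a$ and $b$ be linearly independent functions on the partitions of $M$. The ratio $w(a)/w(b)$ is determined by the response if and only if both $a$ and $b$ are determinantal. The space of determinantal functions has dimension $\frac1{q+2}\binom{2q+2}{q+1}$, the Catalan number of index $q+1$.
\end{theorem}

Let us first draw a consequence for ordinary networks. For $p=1$, Kenyon and Wilson \cite[Theorem~1.2]{KW06} attach to each noncrossing partition a function $a$ that equals $1$ on it and $0$ on the other noncrossing partitions, such that $w(a)/Z$ is a polynomial in the response for every graph, planar or not.

\begin{corollary}\label{cor-KW}
For $p=1$, the ratio $w(a)/Z$ is determined by the response if and only if $a$ is a linear combination of the Kenyon--Wilson functions.
\end{corollary}

\begin{proof}
These functions are linearly independent, and they are determinantal by Theorem~\ref{th-converse}. Their number is the Catalan number of index $m=q+1$, so they form a basis.
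\end{proof}

We deduce Theorem~\ref{th-converse} from a more general statement, which needs only one graph. The \emph{test graph} $G^*$ has $\binom m2+1$ interior vertices, each joined to all of $M$, and no other edges. The \emph{degree} of a rational function in a variable is the larger of the degrees of its numerator and denominator in lowest terms.

\begin{theorem}\label{th-degree}
Let $R$ be a nonzero rational function of the conductances of $G^*$ that is determined by the response. Then $R$ has the same degree $d$ in every conductance, and $R=P(L)/Q(L)$, where $P$ and $Q$ are linear combinations of products of $d$ minors.
\end{theorem}

The proof needs two lemmas. For a nonzero polynomial $P$ on $\cS$, let $\delta(P)$ be the degree in $s$ of $P(L+svv^T)$, where $L\in\cS$ and $v\in\cV$ are indeterminates. For $d=1$, part (1) of the next lemma is contained in \cite{BCO}; the proof we give is a standard highest weight argument.

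\begin{lemma}\label{l-algebra}
\textup{(1)} We have $\delta(P)\le d$ if and only if $P$ is a linear combination of products of $d$ minors.

\textup{(2)} The span of the minors has dimension $\frac1{q+2}\binom{2q+2}{q+1}$.

\textup{(3)} If $P$ and $Q$ are coprime, then $P(L+svv^T)$ and $Q(L+svv^T)$ are coprime in $\mathbb R(L,v)[s]$.
\end{lemma}

\begin{proof}
(1) A nonconstant minor has $\delta=1$, and $\delta$ is additive on products. This proves the ``if'' part.

For the converse, identify $\cS$ with the symmetric $q\times q$ matrices and complexify. The polynomials with $\delta\le d$, together with $0$, form a $GL_q$-module under the substitutions $L\mapsto g^TLg$. By complete reducibility, it is spanned by the translates of its highest weight vectors, that is, of the common eigenvectors of the upper triangular matrices; see \cite{FH}. Let $P$ be such a vector, and let $\Delta_k$ be the leading principal $k\times k$ minor. A generic symmetric matrix equals
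\[
g^T\diag(\Delta_1,\Delta_2/\Delta_1,\dots,\Delta_q/\Delta_{q-1})\,g
\]
with $g$ upper unitriangular, and $P$ is a monomial on diagonal matrices. Hence $P=\mathrm{const}\cdot\prod_k\Delta_k^{n_k}$ with integer $n_k$. The $\Delta_k$ are distinct irreducible polynomials, so $n_k\ge0$ and $\sum_k n_k=\delta(P)\le d$. Every translate of $\Delta_k$ is a linear combination of minors by the Cauchy--Binet formula, and (1) follows.

(2) By the above, the span of the $k\times k$ minors has only one highest weight vector $\Delta_k$, up to a factor. So it is irreducible, with highest weight $(2^k,0^{q-k})$. By Weyl's formula its dimension is the Narayana number $\frac1{q+1}\binom{q+1}k\binom{q+1}{k+1}$. Sum over $k=0,\dots,q$.

(3) The substitution $L\mapsto L+svv^T$ is an automorphism of $\mathbb R[L,v,s]$, so it preserves coprimality. Apply Gauss's lemma.
\end{proof}

For an edge $e$ of $G^*$, the drop along $e$ of the minimizer in~\eqref{eq-L} is linear in $u$ and vanishes when $u$ is constant on each superport. Write it as $v_e^Tu$ with $v_e\in\cV$. Both $L$ and $v_e$ are rational functions of the conductances $c$.

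\begin{lemma}\label{l-test}
The test graph has the following properties.

\textup{(1)} Increasing $c_e$ by $t>0$ adds $\frac t{1+\rho t}v_ev_e^T$ to $L$, where $\rho>0$ does not depend on $t$.

\textup{(2)} For each $c^0$ from an open dense set, there is an affine map $\gamma$ with $\gamma(L(c^0))=c^0$ such that $L(\gamma(L'))=L'$ for all $L'\in\cS$ near $L(c^0)$.

\textup{(3)} For each $e$, no nonzero polynomial on $\cS\times\cV$ vanishes at all pairs $(L(c),v_e(c))$.

\textup{(4)} The polynomials $w(\pi)$ are nonzero and have no monomials in common.
\end{lemma}

\begin{proof}
(1) An admissible function in~\eqref{eq-L} is the sum of the minimizer and a function $W$ constant on each superport, and their energies add. The least energy of such a $W$ with drop $\eta$ along $e$ is $\eta^2/\rho$ for some $\rho>0$. It remains to note that
\[
\min_\eta\left(\eta^2/\rho+t(v_e^Tu+\eta)^2\right)=\frac{t}{1+\rho t}(v_e^Tu)^2 .
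\]

(2) The matrix $C$ is a sum over the stars centered at the interior vertices. A star with conductances $s=(s_j)_{j\in M}$ contributes $\diag(s)-ss^T/\sum_j s_j$. As $s\to\one_i+\one_j$, this tends to $\frac12(\one_i-\one_j)(\one_i-\one_j)^T$, and these limits form a basis of the symmetric matrices with zero row sums. So for $c^0$ outside a proper algebraic subset, the contributions of any $\binom m2$ stars form a basis as well. Rescaling a star rescales its contribution. Thus any small change of $C$ is produced by rescaling these $\binom m2$ stars, with factors depending affinely on the change. By~\eqref{eq-C}, adding a matrix from $\cS$ to $C$ adds the same matrix to $L$.

(3) Let $e$ join an interior vertex $x$ to $i\in M$, and let $s$ be the conductances at $x$. Rescaling the other stars as in (2), we make the pair $(C,s)$ run over an open set. The boundary values of the minimizer depend only on $C$ and $u$; write $U_j-U_i=\phi_j^Tu$ with $\phi_j\in\cV$. If $j$ and $j'$ lie in one superport, then $\phi_j-\phi_{j'}=\one_j-\one_{j'}$. Hence the points $\phi_j$ affinely span $\cV$. By Kirchhoff's law at $x$,
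\[
v_e=\sum\nolimits_j s_j\phi_j\Big/\sum\nolimits_j s_j.
\]
So for fixed $C$, the vector $v_e$ runs over an open subset of $\cV$. As $C$ varies, $L$ runs over an open subset of $\cS$. This proves (3).

(4) A forest determines its partition. To realize a given partition, use one star for each block with more than one vertex, and attach the unused interior vertices as leaves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-degree}]
Take $c^0$ as in Lemma~\ref{l-test}(2) at which $R$ is defined, and put $f:=R\circ\gamma$. This is a rational function on $\cS$. For $c$ near $c^0$, the conductances $c$ and $\gamma(L(c))$ give equal responses, so $R(c)=f(L(c))$. Hence $R=f\circ L$ identically. Write $f=P/Q$ in lowest terms and put $d:=\max(\delta(P),\delta(Q))$.

By Lemma~\ref{l-algebra}(1), $P$ and $Q$ are linear combinations of products of $d$ minors. By Theorem~\ref{th-minors}, $Z^dP(L)$ and $Z^dQ(L)$ are polynomials of degree at most $d$ in each conductance. So $R$ has degree at most $d$ in each of them.

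By Lemma~\ref{l-algebra}(3), the function $s\mapsto f(L+svv^T)$ has degree exactly $d$ for all $(L,v)$ outside a proper algebraic subset. By Lemma~\ref{l-test}(3), the pair $(L(c),v_e(c))$ avoids this subset for generic $c$. By Lemma~\ref{l-test}(1), increasing $c_e$ by $t$ amounts to the fractional linear substitution $s=t/(1+\rho t)$, which preserves the degree. So $R$ has degree exactly $d$ in $c_e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-converse}]
The ``if'' part is Theorem~\ref{th-minors}. Conversely, suppose that $R=w(a)/w(b)$ is determined by the response, and restrict it to $G^*$. By Lemma~\ref{l-test}(4), it is nonconstant. Forest sums are affine in each conductance, so $d=1$ in Theorem~\ref{th-degree}. By Theorem~\ref{th-minors}, we get $R=w(a')/w(b')$ with determinantal $a'$ and $b'$.

Both fractions are in lowest terms. Indeed, a nonconstant common factor would involve some $c_e$, and after cancelling it $R$ would have degree $0$ in $c_e$. Hence $w(a)=\lambda w(a')$ and $w(b)=\lambda w(b')$ for a constant $\lambda$. By Lemma~\ref{l-test}(4), $a=\lambda a'$ and $b=\lambda b'$.

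Finally, by Theorem~\ref{th-minors} and Lemma~\ref{l-test}(2),(4), a linear combination of minors vanishes on $\cS$ if and only if the same combination of the functions $\sgn(\,\cdot\,,I,J)$ vanishes. So the dimension is given by Lemma~\ref{l-algebra}(2).
\end{proof}

\section{Forest inequalities}\label{sec-ineq}

A \emph{forest inequality} is an inequality $\sum\lambda_{IJ}\det L_I^J\ge0$ such that $\sum\lambda_{IJ}\sgn(\pi,I,J)\ge0$ for every $\pi$. For example, $|\sgn(\pi,I,J)|\le\sgn(\pi,I,I)$ gives Cederbaum's paramountcy conditions
\begin{equation}\label{eq-paramount}
|\det L_I^J|\le\det L_I^I.
\end{equation}
Let $\cF\subset\cS$ be the set defined by all forest inequalities. By Farkas's lemma, $L\in\cF$ means that~\eqref{eq-minors} holds for all $I,J$ with some nonnegative numbers in place of the $w(\pi)$. Let $\cR\subset\cS$ be the closure of the set of responses. Then $\cR\subset\cF$.

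\begin{theorem}\label{th-range}
\textup{(1)} Every inequality linear in the minors and valid for all responses is a forest inequality.

\textup{(2)} We have $\cF=\cR$ if and only if $p=1$ or $m-p\le3$.
\end{theorem}

Part (1) is immediate, and we prove it now for later use. Suppose that the inequality corresponds to a forest sum $w(a)$ with $a(\pi)<0$ for some $\pi$. Take a forest of $G^*$ inducing $\pi$. Give its edges conductance $t$ and the other edges conductance $1/t$. As $t\to\infty$, this forest outweighs all others, and $w(a)$ becomes negative.

For part (2), we first describe $\cR$. A \emph{degenerate network} is a graph with conductances in $[0,\infty]$ for which the minimum in~\eqref{eq-L} is finite for all $u$. Here $\infty\cdot0=0$.

\begin{lemma}\label{l-closure}
The set $\cR$ consists of the responses of degenerate networks.
\end{lemma}

\begin{proof}
Consider networks on a fixed graph whose finite conductances $c^\nu$ tend to $c\in[0,\infty]^{\text{edges}}$. We claim that the minima in~\eqref{eq-L} converge to the minimum for $c$. If $E_c(U)<\infty$, then $U$ has no drop along the infinite edges, so $E_{c^\nu}(U)\to E_c(U)$. This bounds the upper limit. For $u=\one_i$, truncation shows that the minimizer for $c^\nu$ can be taken with values in $[0,1]$. By linearity, the minimizers are bounded for every $u$. Passing to a convergent subsequence of them bounds the lower limit.

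Now every degenerate network is such a limit of networks on a complete graph. Conversely, by~\eqref{eq-C}, every response is realized with nonnegative conductances on the complete graph on $M$, and $[0,\infty]^{\text{edges}}$ is compact.
\end{proof}

Next we treat two superports. Parametrizations of the following kind are classical in $n$-port synthesis; cf.~\cite{Sw}.

\begin{lemma}\label{l-two}
Let the superports be $A$ and $B$. If $L$ is a response, then there are numbers $y_i\ge0$, $i\in M$, such that
\begin{equation}\label{eq-y}
\begin{gathered}
\sum_{i\in A}y_i=\sum_{j\in B}y_j>0,\qquad y_iy_j\ge L_{ij}\quad(i\in A,\ j\in B),\\
y_iy_j\le-L_{ij}\quad(i\ne j\text{ in the same superport}).
\end{gathered}
\end{equation}
Conversely, if $L\in\cS$ and $y\ge0$ satisfy~\eqref{eq-y}, then $L$ is the response of the possibly disconnected network on $M$ with conductances $|y_iy_j-L_{ij}|$ between the superports and $-L_{ij}-y_iy_j$ within them.
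\end{lemma}

\begin{proof}
By~\eqref{eq-C}, $L=C-zz^T$, where $z:=C\one_A/(\one_A^TC\one_A)^{1/2}$. The vector $z$ is nonnegative on $A$ and nonpositive on $B$, it has zero sum, and $z\ne0$. Put $y_i:=|z_i|$. The remaining conditions in~\eqref{eq-y} say that $C_{ij}\le0$ for $i\ne j$.

Conversely, put $z:=y$ on $A$ and $z:=-y$ on $B$. Then $C:=L+zz^T$ is the matrix of the energy of the stated network. In~\eqref{eq-C}, a shift on $A$ leaves the $L$-term unchanged and can make $z^T\tilde u$ vanish.
\end{proof}

\begin{lemma}\label{l-23}
For $A_1=\{1,2\}$ and $A_2=\{3,4,5\}$, we have $\cF=\cR$.
\end{lemma}

\begin{proof}
Let $L\in\cF$. By Theorem~\ref{th-range}(1), $L$ obeys every inequality linear in the minors that holds for responses. In particular, $g_{ij}:=-L_{ij}\ge0$ for distinct $i,j\in A_2$. Adding an edge inside $A_2$ translates the response, and a translation acts linearly on the minors. So this operation preserves $\cF$. Since $\cR$ is closed, we may assume that all $g_{ij}>0$.

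Put $\ell_j:=L_{1j}=-L_{2j}$. After renumbering, $\ell_3,\ell_4\ge0$ and $\ell_5=-s$, where $s=\ell_3+\ell_4$. We have
\begin{equation}\label{eq-three}
s\le L_{11},\qquad s\ell_3\le L_{11}g_{35},\qquad g_{45}(\ell_3-g_{35})\le g_{34}(g_{35}+g_{45}-s).
\end{equation}
The first and third inequalities are~\eqref{eq-paramount} for $I=(1)$, $J=(5)$ and for $I=(3,5)$, $J=(1,4)$. The second reads $\det L_{(1,3)}^{(1,5)}\le0$. It holds for responses, because $L_{35}-L_{13}L_{15}/L_{11}$ is an off-diagonal entry of the ordinary response obtained by declaring $1$ and $2$ interior.

It remains to solve~\eqref{eq-y}. If $g_{35}\ge\ell_3$ and $g_{45}\ge\ell_4$, take
\[
y=(t,\ s/t,\ \ell_3/t,\ \ell_4/t,\ t)\qquad\text{with large }t.
\]
Otherwise, by symmetry, let $g_{35}<\ell_3$. By~\eqref{eq-three}, $\theta:=g_{35}+g_{45}-s>0$, and hence $g_{45}>\ell_4$. Take
\[
y=\Bigl(\frac{\ell_3}t,\ \frac{st}{g_{35}},\ t,\ \frac{g_{45}t}{g_{35}},\ \frac{g_{35}}t\Bigr),\qquad t^2=\frac{g_{35}(\ell_3-g_{35})}\theta.
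\]
The choice of $t$ gives $y_1+y_2=y_3+y_4+y_5$. The conditions $y_1y_2\le L_{11}$ and $y_3y_4\le g_{34}$ are the last two inequalities in~\eqref{eq-three}. Further, $y_1y_4\ge g_{45}>\ell_4$, and the products $y_1y_3$, $y_2y_5$, $y_3y_5$, $y_4y_5$ equal $\ell_3$, $s$, $g_{35}$, $g_{45}$. The other conditions hold because their right sides are nonpositive.
\end{proof}

For the negative result we change coordinates. In each superport, choose ordered pairs of vertices forming a spanning tree, and call these $q$ pairs \emph{ports}. Let $x_j(U)$ be the value of $U$ at the head of port $j$ minus the value at its tail. In the coordinates $x_j$, the form $u^TLu$ has a $q\times q$ matrix $Y$, the \emph{admittance matrix}. Its minors span the same space as those of $L$.

In a degenerate network, we contract the infinite edges and delete the zero ones. The ports may acquire common vertices, but they still form a forest, because the minimum in~\eqref{eq-L} is finite. Conversely, a common vertex can be split by an infinite edge. Thus, for superports of size two, $\cR$ is the set of admittance matrices of resistive $q$-ports in the classical sense. To \emph{open} port $j$ is to drop it, which minimizes the form over $x_j$.

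If the ports form a tree, we can eliminate all other vertices and get
\begin{equation}\label{eq-tree}
x^TYx=\sum_{\text{paths in the tree}}c_{\text{path}}\Bigl(\sum_{j\in\text{path}}\pm x_j\Bigr)^2,\qquad c_{\text{path}}\ge0,
\end{equation}
where the signs record the directions of the ports along the path. So $Y_{ij}\ge0$ if $i$ and $j$ point the same way along a path containing both, and $Y_{ij}\le0$ otherwise.

The key step is that a single equality between two entries forces ports to be connected.

\begin{lemma}\label{l-rigid}
Let $Y$ be the admittance matrix of a degenerate network, and let $i,k,l$ be distinct ports with
\[
Y_{kk}=Y_{kl},\qquad Y_{ik}\ne0,\qquad Y_{il}\ne Y_{ik}.
\]
Then the forest of ports contains a path through $i$ and $l$ consisting of ports $j\ne k$ with $Y_{jk}\ne0$.
\end{lemma}

\begin{proof}
As $Y$ is positive semidefinite, $Y_{kk}>0$. Move the head and the tail of port $k$ to two new pendant vertices $k^+$ and $k^-$, joined to the old ones by unit conductances. This subtracts a multiple of $Y\one_k\one_k^TY$ from $Y$. It multiplies all $Y_{jk}$ by the same positive number and preserves all $Y_{jl}-Y_{jk}$. So neither the hypotheses nor the conclusion are affected.

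Let $T$ be the tree of ports containing $l$; now $k^\pm\notin T$. Deleting $l$ splits it into the part $T^+$ containing the head of $l$ and the part $T^-$ containing the tail. Let $U^j$ be a minimizer for $x=\one_j$. With $E(\cdot,\cdot)$ the bilinear form of the energy, minimality gives
\begin{equation}\label{eq-test}
E(U^j,W)=\sum\nolimits_h Y_{jh}\,x_h(W)\qquad\text{for every function }W.
\end{equation}
Put $U:=U^k$. By truncation, we may assume that $U$ lies between its values at $k^-$ and $k^+$. Normalize it so that $U=0$ on $T$, and put $X^\pm:=\{\pm U>0\}$. For a set $S$ of vertices, $E(U,\one_S)$ is the total current leaving $S$ through the edges.

By~\eqref{eq-test}, the current leaving $T^\pm$ is $\pm Y_{kl}=\pm Y_{kk}$. So both $X^+$ and $X^-$ are nonempty, and $k^\pm\in X^\pm$. By~\eqref{eq-test} again, the total current entering $X^-$ is $Y_{kk}$, and each edge entering $X^-$ contributes a positive amount. On the other hand,
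\[
(\text{current from }T^+\text{ to }X^-)-(\text{current from }X^+\text{ to }T^+)=Y_{kk}.
\]
Therefore \emph{every edge with just one end in $X^-$ has its other end in $T^+$}. Symmetrically, every edge with just one end in $X^+$ has its other end in $T^-$.

Suppose that $i$ is not in $T$. Both ends of $i$ have the same value of $U$. If this value is $0$, let $S$ be the side of $i$ containing its head, in its tree of ports. No edge joins $S$ to $X^+\cup X^-$, so $Y_{ik}=E(U,\one_S)=0$, a contradiction.

If the value is nonzero, normalize $U^i$ to vanish on $T$, and then replace it by zero outside $X^+\cup X^-$. This keeps all port voltages and does not increase the energy. The indicator $W$ of $X^+\cup T^-$ has no drop along any edge meeting $X^+\cup X^-$, so $E(U^i,W)=0$. But $x_k(W)=1$, $x_l(W)=-1$, and the other port voltages of $W$ vanish. By~\eqref{eq-test}, $Y_{ik}=Y_{il}$, a contradiction.

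So $i$ lies in $T$. For a port $j\ne l$ of $T$, let $S_j$ be the branch of $T$ that $j$ separates from $l$. It lies in $T^+$ or in $T^-$, so all terms of $E(U,\one_{S_j})=\pm Y_{jk}$ have the same sign. If $j$ is between $i$ and $l$, then $S_i\subset S_j$, and $|Y_{jk}|\ge|Y_{ik}|>0$.
\end{proof}

\begin{lemma}\label{l-counter}
For superports of sizes $(2,4)$, $(3,3)$, $(2,2,3)$, or $(2,2,2,2)$, we have $\cF\ne\cR$.
\end{lemma}

\begin{proof}
Distribute four ports among the superports as $1|234$, $12|34$, $1|2|34$, or $1|2|3|4$, respectively. Within a superport, let the head of each port be the tail of the next one. Put
\[
Q:=8x_1^2+5x_2^2+8x_3^2+8x_1x_2+8x_2x_3+4x_1x_3,
\]
and let $Y(t)$ be the matrix of the form
\[
Q+(x_3+x_4)^2+t(x_1+2x_2+x_3+x_4)^2.
\]

\emph{Step 1: $Y(0)\in\cR$.} In the case $12|34$, the voltages in the two superports are $0,x_1,x_1+x_2$ and $\lambda,\lambda+x_3,\lambda+x_3+x_4$. We have
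\[
Q=\min_\lambda\left(6(x_1-\lambda-x_3)^2+18(\lambda+x_3)^2+6\lambda^2+6(x_1+x_2-\lambda)^2\right),
\]
so $Q$ is realized by four edges. A fifth edge, from the tail of port $3$ to the head of port $4$, gives $(x_3+x_4)^2$. The form $Q$ is symmetric in $x_1$ and $x_3$. Hence the mirror image of the four edges realizes $Q$ with ports $2$ and $3$ in one superport and port $1$ in the other. Adding the fifth edge settles the case $1|234$. The other two cases follow by splitting common vertices.

\emph{Step 2: $Y(1)\in\cR$.} This form equals
\begin{multline*}
3x_1^2+4x_3^2+3(x_1+x_2)^2+2(x_2+x_3)^2+2(x_1+x_2+x_3)^2\\
+(x_2+x_3+x_4)^2+(x_1+x_2+x_3+x_4)^2.
\end{multline*}
It is realized on five vertices, with the four ports forming a directed path. Again split common vertices.

\emph{Step 3: $Y:=Y(1/2)$ lies in $\cF$ but not in $\cR$.} Every minor of $Y(t)$ is affine in $t$, so $Y\in\cF$ by Steps 1 and 2. Suppose that $Y$ is realized by a degenerate network. We have
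\[
Y_{44}=Y_{34}=\tfrac32,\qquad Y_{14}=\tfrac12,\quad Y_{13}=\tfrac52,\qquad Y_{24}=1,\quad Y_{23}=5.
\]
By Lemma~\ref{l-rigid} with $k=4$ and $l=3$, the ports $1,2,3$ form a tree. Opening port $4$ gives the form $Q+\frac13(x_1+2x_2)^2$, with matrix
\[
Y'=\begin{pmatrix}25/3&14/3&2\\14/3&19/3&4\\2&4&8\end{pmatrix}.
\]
It must have the shape~\eqref{eq-tree}. All its entries are positive, so the tree is a directed path. For a directed path, the smallest off-diagonal entry belongs to the two outer ports. Hence port $2$ is in the middle. The coefficient of the path consisting of this port alone is
\[
Y'_{22}-Y'_{12}-Y'_{23}+Y'_{13}=-\tfrac13<0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-range}(2)]
First, the equality $\cF=\cR$ is inherited when superports are made smaller or dropped. Indeed, pad a matrix $L$ for the smaller superports with zero rows and columns, obtaining $\hat L$. If $L\in\cR$, then $\hat L\in\cR$: add isolated vertices. The minors of $\hat L$ are minors of $L$ or zeros, so by part (1), $L\in\cF$ implies $\hat L\in\cF$. Finally, if $\hat L$ is the response of a degenerate network, then declaring the added vertices interior gives one with response $L$.

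For $p=1$, the inequalities $L_{ij}\le0$, $i\ne j$, already define $\cR$. If $p\ge2$ and $m-p\le3$, the sizes are $(2,3)$, $(2,2)$, or $(2,2,2)$. The first case is Lemma~\ref{l-23}, and the second is inherited from it. The third follows from~\eqref{eq-paramount}, Lemma~\ref{l-closure}, and Tellegen's theorem \cite{ET,NRT}: \emph{every paramount symmetric $3\times3$ matrix is the admittance matrix of a resistive three-port}, whose ports may share terminals.

If $p\ge2$ and $m-p\ge4$, the superports can be reduced to one of the four cases of Lemma~\ref{l-counter}. Hence $\cF\ne\cR$.
\end{proof}

\section{The inverse problem is hard}\label{sec-hard}

One may hope to repair the characterization by conditions that are not linear in the minors. The next theorem shows that no conditions testable in polynomial time will do, unless $\mathrm P=\mathrm{NP}$.

\begin{theorem}\label{th-hard}
The following problems for a rational symmetric matrix are NP-hard.

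\textup{(1)} Is it the response of a superport network with given superports? This holds even for $p=2$ and $|A_1|=2$.

\textup{(2)} Is it the admittance matrix of a resistive multiport, whose ports may share terminals?
\end{theorem}

\begin{proof}
We reduce from the NP-complete problem \cite{K} of whether a graph $H$ has an independent set of size $\alpha$, where $1\le\alpha\le|V(H)|$. We may assume that $|V(H)|$ is even, by adding an isolated vertex and increasing $\alpha$ if needed.

(1) Let $A:=\{1,2\}$ and $B:=V(H)\sqcup\{b_1,b_2,b_3,b_4\}$. Put $h:=|B|$, $\kappa:=4h^2$, and $\beta:=\alpha\kappa/2$. Split $B$ into equal halves $B^+\ni b_1,b_2$ and $B^-\ni b_3,b_4$. Define $L\in\cS$ by $L_{12}:=-\beta^2$, by $L_{1j}=-L_{2j}:=\pm\beta$ for $j\in B^\pm$, and, for distinct $i,j\in B$, by
\[
-L_{ij}:=\begin{cases}
1,&\text{if }\{i,j\}=\{b_1,b_2\}\text{ or }\{b_3,b_4\},\\
\kappa^2,&\text{if $i$ and $j$ are nonadjacent vertices of $H$},\\
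\kappa,&\text{otherwise.}
\end{cases}
\]

Suppose that $S$ is an independent set of size $\alpha$. Put $y_1=y_2:=\beta$, $y_j:=\kappa-(h-\alpha)/\alpha$ for $j\in S$, and $y_j:=1$ for $j\in B\setminus S$. Then~\eqref{eq-y} holds. In the network of Lemma~\ref{l-two}, all conductances within $B$ are at least $4/h$, except for the pairs $b_1b_2$ and $b_3b_4$. The vertex $1$ is joined to $B^-$, and $2$ to $B^+$. So the network is connected, and $L$ is a response.

Conversely, suppose merely that $L\in\cR$. If $y$ solves~\eqref{eq-y}, then $y_1y_{b_1}\ge\beta$, $y_1y_{b_2}\ge\beta$, and $y_{b_1}y_{b_2}\le1$ give $y_1\ge\beta$. Similarly, $y_2\ge\beta$. As $y_1y_2\le\beta^2$, we get $y_1=y_2=\beta$. The same estimates show that the solutions for responses tending to $L$ stay bounded, so a solution for $L$ does exist. Now all $y_j\ge1$ for $j\in B$. Hence $y_{b_1}=\dots=y_{b_4}=1$ and all $y_j\le\kappa$. The set $S:=\{j\in B:y_j>2h\}$ is independent in $H$, and
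\[
\alpha\kappa=\sum_{j\in B}y_j\le|S|\kappa+2h^2=(|S|+\tfrac12)\kappa.
\]
Thus $|S|\ge\alpha$.

(2) Take the port $0$ from vertex $2$ to vertex $1$, and a port $j$ from $b_1$ to each $j\in B\setminus\{b_1\}$. Add one more port $*$. Let $B':=B\setminus\{b_1,b_3\}$, and let $\bar x$ be the mean of the $x_j$ over $B'$. Define $Y$ as the matrix of the form
\[
u^TLu+(h-2)(x_*+x_{b_3}-\bar x)^2,
\]
with the first term written in the port coordinates.

If $H$ has an independent set of size $\alpha$, take the network from (1). Decrease each conductance within $B'$ by $1/(h-2)\le4/h$. Add a vertex joined to all of $B'$ by unit conductances, and let $*$ lead from $b_3$ to this vertex. The result has admittance matrix $Y$.

Conversely, let $Y$ be an admittance matrix. For $j\in B'$ we have
\[
Y_{**}=Y_{*b_3},\qquad Y_{0*}=0,\qquad Y_{j*}=-1,\qquad Y_{jb_3}-Y_{j*}=L_{jb_3}\ne0.
\]
By Lemma~\ref{l-rigid}, the ports $j\in B\setminus\{b_1\}$ form a tree. Opening $*$ leaves the form $u^TLu$. If we also short-circuit port $0$, this tree remains a tree, and all off-diagonal entries of its admittance matrix are negative. By~\eqref{eq-tree}, no two of its ports point the same way along a path. So the tree is a star, with all ports directed away from the center or all towards it. Reversing all ports if needed, we see that the network with $*$ opened is a degenerate network with superports $A$, $B$ and response $L$. Thus $L\in\cR$, and $H$ has an independent set of size $\alpha$ by the proof of (1).
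\end{proof}

\section{Open problems}\label{sec-open}

Theorem~\ref{th-hard} gives only a lower bound, and its part (2) uses shared terminals.

\begin{problem}
Is the recognition of responses in NP, or is it complete for the existential theory of the reals? Does it remain NP-hard for multiports with disjoint ports and finite conductances?
\end{problem}

The test graph is far from planar. For planar networks with one superport, all ratios of forest sums are determined by the response \cite{KW06}.

\begin{problem}
Find the analogs of Theorems~\ref{th-converse} and~\ref{th-range} for planar networks with several superports, and for the cohomological networks of \cite{PSS26}.
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{BCO} J.~M. Ball, J.~C. Currie, P.~J. Olver, Null Lagrangians, weak continuity, and variational problems of arbitrary order, J. Funct. Anal. 41 (1981), 135--174.

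\bibitem{C58} I.~Cederbaum, Conditions for the impedance and admittance matrices of $n$-ports without ideal transformers, Proc. IEE Part C 105 (1958), 245--251.

\bibitem{C61} I.~Cederbaum, Topological considerations in the realization of resistive $n$-port networks, IRE Trans. Circuit Theory 8 (1961), 324--329.

\bibitem{Ch} S.~Chaiken, A combinatorial proof of the all minors matrix tree theorem, SIAM J. Algebraic Discrete Methods 3 (1982), 319--329.

\bibitem{ET} G.~J. Elias, B.~D.~H. Tellegen, Theorie der Wisselstromen, Deel III, Noordhoff, Groningen, 1952.

\bibitem{FH} W.~Fulton, J.~Harris, Representation Theory: A First Course, Springer, 1991.

\bibitem{K} R.~M. Karp, Reducibility among combinatorial problems, in: Complexity of Computer Computations, Plenum, 1972, 85--103.

\bibitem{KW06} R.~W. Kenyon, D.~B. Wilson, Boundary partitions in trees and dimers, Trans. Amer. Math. Soc. 363 (2011), 1325--1364; arXiv:math/0608422.

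\bibitem{KW09} R.~W. Kenyon, D.~B. Wilson, Combinatorics of tripartite boundary connections for trees and dimers, Electron. J. Combin. 16 (2009), R112.

\bibitem{LLY} W.~Y. Lam, O.-H.~S. Lo, C.~H. Yuen, Period matrices and homological quasi-trees on discrete Riemann surfaces, arXiv:2506.02317.

\bibitem{NRT} M.~G.~G. Naidu, P.~S. Reddy, K.~Thulasiraman, Synthesis of resistive networks from third-order paramount matrices, IEEE Trans. Circuits Syst. 22 (1975).

\bibitem{N} T.~Newton, All-minors matrix-tree theory for superport networks: completed quotient-incidence determinants and conductance-weighted subdivision extensions, arXiv:2609.01672.

\bibitem{PSS} P.~Pylyavskyy, S.~Shirokovskikh, M.~Skopenkov, Superport networks, arXiv preprint, 2023.

\bibitem{PSS26} P.~Pylyavskyy, S.~Shirokovskikh, M.~Skopenkov, Matrix-tree theorem for cohomological electrical networks, arXiv:2609.14385.

\bibitem{Sw} K.~R. Swaminathan, Realization of $n$-port resistive networks, PhD thesis, University of California, Berkeley, 1964.

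\bibitem{W} L.~Weinberg, Matroids, generalized networks, and electric network synthesis, J. Combin. Theory Ser. B 23 (1977), 106--126.

\end{thebibliography}

\end{document}
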